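\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\title[Dispersion and activated random walks on a small-world lattice]{Convergence to equilibrium for dispersion processes and activated random walks on a small-world lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bpb}{\overline{\mathbf p}}
\newcommand{\bs}{\mathbf s}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{abstract}
We consider activated random walks on a $d$-dimensional lattice in which an arbitrarily small fraction $\kappa>0$ of the jumps go to a uniformly random site. The large-volume limit is a nonlinear equation for a measure on lattice configurations, and the mean-field dispersion process is an explicitly solvable case. For every dimension, sleep rate and finite-range jump law, we prove that the transition occurs at the density of the driven-dissipative stationary state. Below this density the system fixates. At this density it converges to that state at rate $1/t$, up to logarithms. Above it, the system converges exponentially fast to a unique active equilibrium, near which the finite system stays for an exponentially long time. We also prove that activated random walks on $\Z^d$ with bulk dissipation are exponentially ergodic at every positive driving rate. The proofs combine two couplings of the same pair of processes with a Volterra-type equation whose kernel is a probability measure.
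\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the following nonlinear equation for a translation-invariant law $\bp(t)$ of a particle configuration $\eta$ on $\Z^d$ (its origin is explained in section \ref{subsec:model}):
\begin{align}\label{eq:main}
\frac{\mathrm d}{\mathrm dt}\int f\dd\bp(t)&=\int\mathcal L_{\kappa a(t)}f\dd\bp(t),& a(t)&=\int g(0)\dd\bp(t).
\end{align}
Here $f$ is a bounded local function and $\eta(x)\in\{0,\fs,1,2,\dots\}$. The symbol $\fs$ stands for one sleeping particle, with $|\fs|=1$ and $\fs+1=2$. The number of active particles at $x$ is $g(x)=|\eta(x)|\one_{\{\eta(x)\ne\fs\}}$, and $a(t)$ is the \emph{activity}. The operator
\begin{align*}
\mathcal L_hf(\eta)=\sum_x\Big\{&g(x)\sum_yQ(x,y)[f(\eta-\delta_x+\delta_y)-f(\eta)]+\kappa g(x)[f(\eta-\delta_x)-f(\eta)]\\
&+\lambda\one_{\{\eta(x)=1\}}[f(\eta^{x,\fs})-f(\eta)]+h[f(\eta+\delta_x)-f(\eta)]\Big\}
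\end{align*}
generates the \emph{open system} with driving rate $h\ge0$, dissipation $\kappa\in(0,1]$ and sleep rate $\lambda>0$. In $\eta^{x,\fs}$ the value at $x$ is replaced by $\fs$. The kernel is $Q(x,y)=(1-\kappa)q(y-x)$, where $q$ is any finitely supported probability on $\Z^d\setminus\{0\}$. We also allow $\lambda=\infty$. In that case the state $\fs$ and the third term are dropped, and $g(x)=\eta(x)\one_{\{\eta(x)\ge2\}}$. For $\lambda=\infty$ and $\kappa=1$, the one-site marginal of \eqref{eq:main} solves the mean-field dispersion equation of Cao and Yang \cite{CY}.

The \emph{density} of a translation-invariant law is $\E|\eta(0)|$. A configuration or a law is \emph{awake} if the symbol $\fs$ does not occur, which is no restriction when $\lambda=\infty$. It is \emph{absorbing} if $g\equiv0$. For finite $A\subset\Z^d$ we use the distance
\[
\cW_A(\bp,\bp')=\inf_{\eta\sim\bp,\ \eta'\sim\bp'}\E\sum_{x\in A}\Big(\one_{\{\eta(x)\ne\eta'(x)\}}+\big||\eta(x)|-|\eta'(x)|\big|\Big),
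\]
which controls the total variation distance on $A$ as well as the density and the activity. Let $G=\sum_{n\ge0}Q^n$ and $G_0=G(0,0)$.

Put a Poisson number of particles with mean $b$ on each site, and run the open system with $h=0$ until it stops. As $b\to\infty$ the final law converges (Lemma \ref{lem:static}). The limit $\bp^*$ is the \emph{driven-dissipative stationary state}, to which the system organizes itself under infinitely slow driving. We write $\mu_c$ for its density. Then $0<\mu_c<1$ if $\lambda<\infty$, and $\mu_c=1$ if $\lambda=\infty$.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\lambda\in(0,\infty]$ and $\kappa\in(0,1]$. Let $\bp(t)$ solve \eqref{eq:main} from a translation-invariant law $\bp^0$ of density $\mu<\infty$. There are $C,c>0$ such that the following holds for all finite $A$ and all $t\ge3$.
\begin{enumerate}[\upshape i)]
\item If $\mu<\mu_c$ and $\bp^0$ is awake, then $\int_0^\infty a<\infty$, and for some absorbing law $\bp(\infty)$,
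\[
\cW_A(\bp(t),\bp(\infty))\le C|A|\exp(-ct^{1/(d+2)}).
\]
\item If $\mu=\mu_c$, and $\bp^0$ is awake and not concentrated on $\eta\equiv1$, then
\[
\cW_A(\bp(t),\bp^*)\le C|A|\frac{(\log t)^{d+1}}t,\qquad\int_0^ta=G_0\log t+O(\log\log t).
\]
\item If $\mu>\mu_c$, then \eqref{eq:main} has exactly one equilibrium $\bpb$ with density $\mu$ and positive activity $\nu$. If $\bp^0$ is awake, or more generally if $\int_0^\infty a=\infty$, then
\[
\cW_A(\bp(t),\bpb)\le C|A|\e^{-ct}.
\]
\end{enumerate}
Moreover, with constants depending only on $d,q,\lambda,\kappa$:
\begin{enumerate}[\upshape i)]\setcounter{enumi}{3}
\item In all three cases the limit law is within $\cW_A$-distance $C|A||\mu-\mu_c|$ of $\bp^*$. For small $\mu-\mu_c>0$,
\[
c(\mu-\mu_c)|\log(\mu-\mu_c)|^{-d-1}\le\nu\le C(\mu-\mu_c).
\]
There is no equilibrium with positive activity and density at most $\mu_c$.
\end{enumerate}
\end{theorem}

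Parts i) and ii) are proved in section \ref{sec:under}, and parts iii) and iv) in section \ref{sec:over}. The main tool also gives the following result, which involves no mean-field interaction. It says that the open system has no phase transition as long as $h$ and $\kappa$ are positive.

\begin{theorem}\label{thm:open}
For all $d\ge1$, $\lambda\in(0,\infty]$, $\kappa\in(0,1]$ and $h>0$, the process generated by $\mathcal L_h$ has exactly one stationary law with $\sup_x\E|\eta(x)|<\infty$. From any initial law with this property, the $\cW_A$-distance to it at time $t$ is at most $C|A|\e^{-\kappa(h\wedge1)t/9}$, with $C$ independent of $A$ and $t$.
\end{theorem}

No parameter is assumed small or large. However, our constants degenerate as $\kappa\to0$, and we prove nothing about the purely local conservative model $\kappa=0$. In the solvable case $\lambda=\infty$, $\kappa=1$, the one-site rates in \cite{CY} are more precise than ours.

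\subsection{Derivation of the model}\label{subsec:model}

Place $M$ particles on the torus $(\Z/L\Z)^d$, which has $N=L^d$ sites. An active particle jumps at rate $1$. With probability $1-\kappa$ it makes a step of law $q$. With probability $\kappa$ it makes a \emph{long jump} to a uniformly chosen site. A lone particle falls asleep at rate $\lambda$, and it wakes when another particle arrives. For large $N$, a fixed window sees the outgoing long jumps as losses, and the incoming ones as a Poisson stream of rate $\kappa a(t)$ per site. This leads to \eqref{eq:main}. In Appendix \ref{app} we justify the limit and transfer Theorem \ref{thm:main} to the particle system $\eta_t$. We write $\tau_x$ for the shifts.

\begin{theorem}\label{thm:particles}
Let $I$ be a compact interval. The following holds uniformly over awake initial configurations with $\mu=M/N\in I$.
\begin{enumerate}[\upshape i)]
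\item If $I\subset(0,\mu_c)$, then with probability tending to $1$ the system stops after at most $CN$ jumps.
\item Let $I\subset(\mu_c,\infty)$, let $f$ be bounded and local, and let $\varepsilon>0$. There are $T,c>0$ such that for large $N$, with probability at least $1-\e^{-cN}$,
\[
\sup_{T\le t\le\e^{cN}}\Big|\frac1N\sum_xf(\tau_x\eta_t)-\int f\dd\bpb\Big|\le\varepsilon.
\]
In particular the system remains active for an exponentially long time.
\end{enumerate}
\end{theorem}

\subsection{Review on related models}

Dispersion processes were introduced by Cooper, McDowell, Radzik, Rivera and Shiraga \cite{CMRRS}. For the continuous-time process on the complete graph, Cao and Yang \cite{CY} found the three regimes of Theorem \ref{thm:main}, with $\mu_c=1$ and a zero-truncated Poisson equilibrium. They solve a transport equation for the generating function and analyze the resulting Volterra equation. We keep their plan of reducing the problem to a scalar equation. For $\lambda<\infty$ and $\kappa<1$, however, the one-site equations do not close, the dynamics is not attractive, and no general formula is known for $\mu_c$, $\bp^*$ or $\bpb$.

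The model with $\kappa=0$ is the activated random walk, a basic model of self-organized criticality. Rolla's survey \cite[Section 1.3]{Rolla} lists its predicted behavior. The threshold should equal the driven-dissipative density (the \emph{density conjecture}). Each larger density should carry a unique active stationary state, which attracts the dynamics. At the threshold the system should stay active while converging to a unique absorbing state. The activity should obey power laws, and the fixation time on a torus should be exponential above the threshold. See also \cite{LS}. Theorems \ref{thm:main} and \ref{thm:particles} prove counterparts of these predictions for every $\kappa>0$.

For $\kappa=0$, independence of the threshold from the ergodic awake initial law is proved in \cite{RSZ}, and the density conjecture on $\Z$ in \cite{HJJ,Forien}. The closest results with mean-field jumps concern the complete graph \cite{JMT,JKM} and graphs whose vertices are replaced by large villages \cite{RRS}. In particular, \cite{JKM} proves the transition from linearly to exponentially many jumps for $\kappa=1$. In these works every jump is of mean-field type, and the objects studied are final configurations and total numbers of jumps. We know of no earlier proof of uniqueness of, or convergence to, an active state of activated random walks that covers all dimensions and sleep rates in the presence of local jumps.

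Sandpiles with finite driving and bulk dissipation are the setting of Vespignani and Zapperi \cite{VZ}. The rigorous results known to us assume that avalanches are instantaneous; see \cite{MRS} for the abelian sandpile. Under that assumption, Levine and Liang \cite{LL} and Bristiel and Salez \cite{BS} control the mixing of activated random walks by walking surplus particles to the sink. Lemma \ref{lem:static}(a) is an infinite-volume form of their argument. Theorem \ref{thm:open} needs an additional idea, because in real time the moves cannot be reordered. Finally, Rybko and Shlosman \cite{RySh} proved convergence for a mean-field queue from a self-averaging identity. Our equation \eqref{eq:volterra} is of that type, although it is derived differently.

\subsection{Organization of the paper}

Section \ref{sec:open} constructs the dynamics and shows that the open system forgets its initial condition. One coupling orders two odometers pathwise. A second coupling shows that their means are almost equal, so in the first coupling they almost coincide. Section \ref{sec:under} treats $\mu\le\mu_c$. In section \ref{sec:over} we show, for $\mu>\mu_c$, that $\int_0^t(a-\nu)$ is nearly an average of its own past values, and we deduce that it converges. Section \ref{sec:end} lists open problems, and Appendix \ref{app} proves Theorem \ref{thm:particles}.

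\section{Elementary properties of the open system}\label{sec:open}

Unless stated otherwise, $C,c>0$ depend only on $d,q,\lambda,\kappa$. We write $|x|$ for the supremum norm, $B_\ell=\{|x|\le\ell\}$, and $R$ for the range of $q$. Fix $\theta>0$ with $(1-\kappa)\e^{\theta R}\le1-\kappa/2$. Then
\begin{equation}\label{eq:green}
\sum_xG(x,y)=\frac1\kappa,\qquad G(x,y)\le\frac2\kappa\e^{-\theta|x-y|}.
\end{equation}
Let $G_V$ be the Green function of the walk that is also killed on leaving $V$.

\subsection{Construction and comparison}

We use the standard site-wise representation \cite{RS,RT}. Put $\Lambda=1+\lambda$ if $\lambda<\infty$, and $\Lambda=1$ otherwise. Each site $x$ carries a stack of independent instructions $\omega_x(k)$, $k\ge1$. An instruction is ``sleep'' with probability $1-1/\Lambda$, ``jump to $y$'' with probability $Q(x,y)/\Lambda$, and ``jump out'' with probability $\kappa/\Lambda$. We declare $\omega_x(0)$ to be ``sleep'' exactly when $\eta_0(x)=\fs$.

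A \emph{source} $\sigma$ counts the particles supplied to each site, and an \emph{odometer} $u$ counts the instructions used there. Together they encode a configuration. The number of particles $n(x)$ is $\sigma(x)$, plus the number of used jumps to $x$, minus the number of used jumps from $x$. The site is in state $\fs$ if and only if $n(x)=1$ and $\omega_x(u(x))$ is ``sleep''. Hence two pairs $(\sigma,u)$ and $(\sigma',u')$ satisfy
\begin{gather}
\sigma\le\sigma',\quad u\le u',\quad u(x)=u'(x)\quad\Longrightarrow\quad g(x)\le g'(x),\label{eq:mono}\\
\big(\one_{\{\eta\ne\eta'\}}+|n-n'|+|g-g'|\big)(x)\le4|\sigma-\sigma'|(x)+4\sum_{|y-x|\le R}|u-u'|(y).\label{eq:lip}
\end{gather}

Attach a Poisson clock of rate $\Lambda$ to each pair $(x,j)$, $j\ge1$. Given a nondecreasing source $\sigma_t$ and a finite set $V$, the \emph{run} in $V$ increases $u(x)$ by one when $x\in V$, the clock $(x,j)$ rings, and $j\le g(x)$. It starts from $u_0=0$ unless we say otherwise. A \emph{delayed run} may ignore any of the rings.

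\begin{lemma}\label{lem:comp}
Let $u$ be a delayed run and $u'$ a run, with the same stacks and clocks. If $V\subset V'$, $u_0\le u_0'$ and $\sigma_t\le\sigma_t'$ for all $t$, then $u_t\le u_t'$ for all $t$.
\end{lemma}

\begin{proof}
If a ring increases $u(x)$ while $u\le u'$ and $u(x)=u'(x)$, then it also increases $u'(x)$, by \eqref{eq:mono}.
\end{proof}

For the same reason, instructions used one at a time at sites with $g\ge1$ can never carry the odometer past one that has $g\equiv0$ on $V$ for a larger source. So the final odometer of a run depends only on the stacks and on $\sigma_\infty$. This is the \emph{abelian property}.

A \emph{driver} is a deterministic nondecreasing function $H\ge0$. It defines the source $\sigma_t(x)=|\eta_0(x)|+\Pi_x(H(t))$, where the $\Pi_x$ are independent unit Poisson processes. If $H(t)=\int_0^th$, we say that $H$ has rate $h$, and the run has the transition rates of $\mathcal L_{h(t)}$. The mean number of jumps from $x$ is $J_t(x)=\E u_t(x)/\Lambda=\int_0^t\E g_s(x)\dd s$, and
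\begin{equation}\label{eq:balance}
\E n_t=\E\sigma_t-J_t+J_tQ,\qquad\text{so that}\qquad J_t\le(\E\sigma_t)G.
\end{equation}
We always assume $\sup_x\E|\eta_0(x)|<\infty$. By Lemma \ref{lem:comp} and \eqref{eq:balance}, the runs increase to a finite limit as $V\uparrow\Z^d$. This limit obeys the same update rule, and it is our definition of the open system. The comparison lemma and the abelian property pass to the limit.

Two runs with the same stacks and clocks satisfy
\begin{equation}\label{eq:gronwall}
\frac{\mathrm d}{\mathrm dt}\E|u_t-u_t'|(x)\le\Lambda\E|g_t-g_t'|(x),\qquad x\in V\cap V'.
\end{equation}
Iterate \eqref{eq:gronwall} and \eqref{eq:lip} $k=\lfloor\ell/R\rfloor$ times. This shows that the odometers at the origin of the runs in $\Z^d$ and in $B_\ell$ differ in mean by at most $C\sup_x\E\sigma_t(x)\,(Ct)^k/k!$. We call this estimate \emph{locality}. It gives the Markov property, and continuity in the initial law among laws with a common bound on $\E|\eta_0(x)|$.

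For a translation-invariant initial law $\bp$ of density $\mu$, write $U_\bp[H](t)=J_t(0)$, and let $D_\bp[H](t)$ be the density at time $t$. The subscript $0$ refers to the empty initial configuration. By \eqref{eq:balance},
\begin{equation}\label{eq:mass}
D_\bp[H]=\mu+H-\kappa U_\bp[H].
\end{equation}
Let $\bp(t)$ and $\bp'(t)$ be the laws obtained from $\bp$ with drivers $H$ and $H'$. From \eqref{eq:lip}, \eqref{eq:gronwall} and Gronwall's inequality,
\begin{equation}\label{eq:stab}
\begin{aligned}
\big|U_\bp[H]-U_\bp[H']\big|(t)&\le C\e^{Ct}\int_0^t|H-H'|,\\
\cW_A(\bp(t),\bp'(t))&\le C|A|\e^{Ct}\sup_{[0,t]}|H-H'|.
\end{aligned}
\end{equation}
By a \emph{solution} of \eqref{eq:main} we mean the law of an open system whose driver satisfies
\begin{equation}\label{eq:fixed}
H=\kappa U_{\bp^0}[H].
\end{equation}
Picard iteration and \eqref{eq:stab} give a unique solution. Its density is constant by \eqref{eq:mass}, and its driver has rate $h=\kappa a\le\kappa\mu$.

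\subsection{Loss of memory}

We compare a system having surplus particles with one that lacks them, in two ways. In the first coupling the surplus moves infinitely fast.

\begin{lemma}\label{lem:fast}
Let $\eta,\zeta$ be random initial configurations such that $\zeta$ is awake, $\xi=|\eta|-\zeta\ge0$, and $\zeta=0$ wherever $\eta=\fs$. For any driver, one can couple the run $u$ from $\eta$, the run $\tilde u$ from $\zeta$, and a field $\gamma\ge0$ with $\E\gamma=\Lambda(\E\xi)G$, so that
\[
W_t:=\gamma+\tilde u_t-u_t\ge0,\qquad 0\le t\le\infty.
\]
The $\cW_A$-distance between the two laws at time $t$ is at most $C|A|\sup_y\E W_t(y)$. In the translation-invariant case, the first density exceeds the second by $\kappa\E W_t(0)/\Lambda$. For $t=\infty$ we assume that the driver is bounded.
\end{lemma}

\begin{proof}
Before time $0$, move the surplus particles one after another according to the stacks, passing over sleep instructions, until each has jumped out. Let $\gamma$ count the instructions used. Each particle performs a walk with kernel $Q$, so $\E\gamma=\Lambda(\E\xi)G<\infty$. The unused parts of the stacks have the original law and are independent of $(\eta,\zeta)$. This is clear after finitely many particles, and it persists in the limit because $\gamma$ is finite at each site.

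Where $\gamma>0$ the last instruction used is a jump, and where $\gamma=0$ we have $\eta\ne\fs$. So $(|\eta|,\gamma)$ encodes $\zeta$. The run started from the odometer $\gamma$ is therefore $\gamma+\tilde u$, where $\tilde u$ is a run from $\zeta$ on the unused stacks. Lemma \ref{lem:comp} gives $W_t\ge0$. The two configurations are encoded by the same source and by the odometers $u_t$ and $u_t+W_t$. The remaining claims follow from \eqref{eq:lip} and \eqref{eq:mass}.
\end{proof}

In the second coupling the surplus moves slowly.

\begin{lemma}\label{lem:slow}
Consider the run from the empty configuration with driving rate $h$. Add particles at sites $x_i$ at times $s_i\le t$, independently of everything else. A particle added alone at time $0$ may be asleep. Then $J_t(y)$ increases by at least
\[
\E\sum_i\Big[G(x_i,y)-C\e^{-\theta|x_i-y|}\exp\Big(-\frac\kappa9\int_{s_i}^th\wedge1\Big)\Big].
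\]
\end{lemma}

\begin{proof}
Work in a finite set $V$. Call the added particles red and the others blue. The blue particles sleep and wake as if the red ones were absent. Suppose that the clock $(x,j)$ rings while $x$ holds $k$ red particles and $k'$ active blue ones. If $j\le k'$, the blue system uses the next instruction at $x$. If $k'<j\le k'+k$ and $x$ holds a blue particle, active or not, then the $(j-k')$-th red particle uses it, and a sleep instruction does nothing. All other rings are ignored.

This is a delayed run of the whole system. Indeed, if both colors are present at $x$, then $g(x)=n(x)\ge k'+k$. If only blue is present, then $g(x)\ge k'$, because a particle that sleeps in the whole system also sleeps in the blue one. Every instruction is fresh when it is used, so the blue system has the law of the original run. By Lemma \ref{lem:comp}, $J_t(y)$ increases by at least the mean number of red jumps from $y$.

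A red particle with position $X_r$ contributes $G_V(x_i,y)-\E G_V(X_t,y)$ to this mean. Put $\beta=1+\kappa/8$. Let $\Phi_r=\e^{-\theta|X_r-y|}$ if $X_r$ holds a blue particle, and $\beta$ times this value if it does not. Let $\Phi_r=0$ once the particle has jumped out or left $V$.

When blue is present, the red particle jumps at rate $1$, and its site loses its last blue particle at rate at most $1$. The drift of $\Phi$ is then at most
\[
\big[\beta(1-\kappa/2)-1+(\beta-1)\big]\Phi\le-\tfrac\kappa4\Phi.
\]
When blue is absent, a blue particle arrives at rate at least $h$. The drift is then at most $-h(1-1/\beta)\Phi\le-\frac\kappa9h\Phi$. Hence $\E\Phi_t\le\beta\e^{-\theta|x_i-y|}\exp(-\frac\kappa9\int_{s_i}^th\wedge1)$. Since $G_V(X_t,y)\le C\Phi_t$ by \eqref{eq:green}, letting $V\uparrow\Z^d$ proves the lemma.
\end{proof}

The mean of $W_t$ involves only the marginal laws of the two runs. We may therefore estimate it with the second coupling.

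\begin{proposition}\label{prop:forget}
Let $\bp$ be an initial law with $\sup_x\E|\eta(x)|\le m$, let $H$ have rate $h$, and put $\epsilon(t)=m\exp(-\frac\kappa9\int_0^th\wedge1)$. The laws at time $t$ obtained from $\bp$ and from the empty configuration are within $\cW_A$-distance $C|A|\epsilon(t)$. If $\bp$ is translation invariant, then
\[
0\le D_\bp[H](t)-D_0[H](t)\le C\epsilon(t).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:fast} with $\zeta=0$. Lemma \ref{lem:slow} gives $\E u_t\ge\E\tilde u_t+\E\gamma-C\epsilon(t)$, that is, $\E W_t\le C\epsilon(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
Start from the empty configuration. The law at a time $s\le1$ has density at most $h$. By Proposition \ref{prop:forget}, the laws at times $t$ and $t+s$ are within $Ch|A|\e^{-\kappa(h\wedge1)t/9}$. So they converge at this rate to a translation-invariant law of finite density, which is stationary by locality. A second use of Proposition \ref{prop:forget} gives convergence from every admissible initial law, and hence uniqueness.
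\end{proof}

\section{Underpopulated case: Convergence to an absorbing state}\label{sec:under}

Let $\bp$ be translation invariant with density $\mu$. The constant driver $b$ adds Poisson$(b)$ particles to each site at time $0$. Let $\bs_\bp(b)$ be the final law, and $S_\bp(b)=D_\bp[b](\infty)$ its density.

\begin{lemma}\label{lem:static}
There is an absorbing law $\bp^*$, of density $\mu_c$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $\bp$, we have $\cW_A(\bs_\bp(b),\bp^*)\le C(1+\mu)|A|\e^{-b/(\kappa G_0)}$.
\item If $\bp$ is awake, then $S_\bp$ is nondecreasing and $1$-Lipschitz, and $\cW_A(\bs_\bp(b),\bp^*)\le C|A|(\mu_c-S_\bp(b))$.
\item If $\bp$ is awake and $\bp(\eta(0)=0)>0$, then there is $c_\bp>0$ such that $S_\bp(b+\delta)-S_\bp(b)\ge c_\bp\delta\e^{-b/(\kappa G_0)}$ for all $b\ge0$ and $\delta\in[0,1]$.
\item If $\lambda<\infty$ then $0<\mu_c\le\lambda/(\lambda+\kappa)$. If $\lambda=\infty$ then $\mu_c=1$.
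\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite set $V$ and $z\in V$. Let $\phi(x)=1-G_V(x,z)/G_V(z,z)$ be the probability that the killed walk from $x$ avoids $z$. In whatever order the particles move, the product of $\phi$ over their positions is a bounded martingale until $z$ is first occupied. Hence
\begin{equation}\label{eq:mart}
\E\Big[\one_{\{z\text{ never occupied}\}}\prod_x\phi(x)^{n_{\rm final}(x)}\Big]=\E\prod_x\phi(x)^{n_{\rm initial}(x)}.
\end{equation}
A Poisson$(b)$ field contributes the factor $\exp(-b\sum_x(1-\phi(x)))$ to the right side. This factor tends to $\e^{-b/(\kappa G_0)}$ as $V\uparrow\Z^d$.

(a) Color the Poisson particles blue and those of $\bp$ red. First use instructions only at sites of $V$ with at least two blue particles, moving blue particles, until no such site remains. Let $\mathcal O\subset V$ be the set they then occupy. We have $\phi\ge\kappa$ off $z$ and $\sum_x(1-\phi(x))\le1/\kappa$, so $\prod_{x\ne z}\phi(x)\ge\exp(-\kappa^{-2})$. Thus \eqref{eq:mart}, applied to the blue particles, gives
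\begin{equation}\label{eq:hole}
\limsup_{V\uparrow\Z^d}\Prob(z\notin\mathcal O)\le C\e^{-b/(\kappa G_0)}.
\end{equation}
Next move each red particle for as long as it stays in $\mathcal O$. Then let the blue system finish as if the red particles were absent. All these instructions are used at sites with $g\ge1$, so they do not exceed the final odometer of the whole system. The mean number of jumps from $0$ of a red particle started at $x$ is at least
\[
G_V(x,0)-\sum_{z\in V}G(x,z)\Prob(z\notin\mathcal O)G(z,0).
\]
Summing over the red particles and letting $V\uparrow\Z^d$, we obtain
\[
U_\bp[b](\infty)\ge U_0[b](\infty)+\mu/\kappa-C\mu\e^{-b/(\kappa G_0)}.
\]
By Lemma \ref{lem:fast}, $\cW_A(\bs_\bp(b),\bs_0(b))\le C\mu|A|\e^{-b/(\kappa G_0)}$. If $\bp$ is a Poisson$(\delta)$ field, then $\bs_\bp(b)=\bs_0(b+\delta)$. So $\bs_0(b)$ converges at this rate to a limit $\bp^*$, and (a) follows.

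(b) Apply Lemma \ref{lem:fast} with no driver, with $\zeta$ a sample of $\bp$ plus a Poisson$(b)$ field, and with $\xi$ an independent Poisson$(\delta)$ field. Then
\[
S_\bp(b+\delta)-S_\bp(b)=\kappa\E W_\infty(0)/\Lambda\ge0,
\]
and $C|A|$ times this quantity bounds the distance between the two final laws. Now let $\delta\to\infty$. The Lipschitz bound follows from \eqref{eq:mass} and Lemma \ref{lem:comp}.

(c) In the coupling of (b), consider three independent events. The first is $\xi(0)=1$. The second is that $\omega_0(1)$ is ``sleep'', and it is omitted if $\lambda=\infty$. The third is that the run from $\zeta+\xi\one_{\{x\ne0\}}$ on the original stacks never occupies the origin. On their intersection the surplus particle at the origin never jumps in the run $u$, but it does jump in $\gamma$. So $W_\infty(0)\ge1$. By \eqref{eq:mart} with $z=0$ and $V\uparrow\Z^d$, the third event has probability at least
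\[
\e^{-(b+1)/(\kappa G_0)}\int\prod_x\big(1-G(x,0)/G_0\big)^{\eta(x)}\dd\bp.
\]
The integral is positive, because $\bp(\eta(0)=0)>0$ and $\sum_x\eta(x)G(x,0)<\infty$ almost surely.

(d) Positivity follows from (c), and the case $\lambda=\infty$ from \eqref{eq:hole}. Let $\lambda<\infty$, and suppose that a run from a Poisson field ends with a sleeper at the origin after exactly $k$ instructions there. Replace $\omega_0(k)$ by ``jump out''. The run then ends with the same odometer and an empty origin. Summing over $k$ gives $1-S_0(b)\ge(\kappa/\lambda)S_0(b)$.
\end{proof}

We also need to know how long the undriven system takes to stop.

\begin{lemma}\label{lem:relax}
If $\bp$ is awake, then for all $b,T\ge0$,
\[
U_\bp[b](\infty)-U_\bp[b](T)\le C(\mu+b)\exp(-cT^{1/(d+1)}).
\]
\end{lemma}

\begin{proof}
Put $m=\mu+b$ and $\ell=\lfloor T^{1/(d+1)}\rfloor$. By \eqref{eq:balance} we may assume $T\ge1$. Delete all particles outside $B_\ell$. By Lemma \ref{lem:fast} and \eqref{eq:green}, this lowers $J_\infty(0)$ by at most $Cm\e^{-c\ell}$. Run the remaining particles in $V=B_{2\ell}$. Up to time $T$ this run lies below the original one. It suffices to bound the mean number of jumps still needed to stabilize these particles in $\Z^d$. Note that any $k$ particles make at most $k/\kappa$ further jumps on average.

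Let $Z_t$ be the number of particles in $V$ if some of them is active, and $0$ otherwise. When $Z_t>0$, at least $\max(1,Z_t-|V|)\ge Z_t/(1+|V|)$ particles are active, and each jumps out at rate $\kappa$. So the run in $V$ makes on average at most
\[
\E Z_T/\kappa\le Cm|V|\exp\big(-\kappa T/(1+|V|)\big)
\]
jumps after time $T$. Let $X$ be the number of particles that it leaves on sites outside $V$. By \eqref{eq:balance} and \eqref{eq:green}, $\E X\le Cm\e^{-c\ell}$. If $X=0$, the final configuration is absorbing in $\Z^d$. Otherwise it has at most $X+|V|\le(1+|V|)X$ particles. These make at most $(1+|V|)\E X/\kappa$ further jumps on average. The sum of the three errors has the stated size.
\end{proof}

Now let $H$ solve \eqref{eq:fixed}, and write $S=S_{\bp^0}$ and $\bs=\bs_{\bp^0}$. Switch off the driving at time $t$. By the abelian property the final law is $\bs(H(t))$. By \eqref{eq:mass}, the mean number of remaining jumps per site is $(\mu-S(H(t)))/\kappa$. So \eqref{eq:lip} gives, for every $\bp^0$,
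\begin{equation}\label{eq:upper}
a(t)+|A|^{-1}\cW_A\big(\bp(t),\bs(H(t))\big)\le C\big(\mu-S(H(t))\big).
\end{equation}
For a bound in the other direction, compare with the delayed run that ignores all rings before time $t$ and receives no particles after time $t$. If $\bp^0$ is awake, Lemma \ref{lem:relax} yields
\begin{equation}\label{eq:lower}
H(t+T)\ge H(t)+\mu-S(H(t))-C(\mu+H(t))\exp(-cT^{1/(d+1)}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} i) and ii)]
In both cases $\bp^0(\eta(0)=0)>0$, so Lemma \ref{lem:static}(c) applies. Constants may depend on $\bp^0$.

Let $\mu<\mu_c$. The function $S$ increases continuously and strictly from $S(0)\le\mu$ to $\mu_c$. So $S(b)=\mu$ for a unique $b$, and \eqref{eq:upper} shows that $y(t)=b-H(t)\ge0$. Lemma \ref{lem:static} gives $cy\le\mu-S(H)\le y$. Hence \eqref{eq:lower} implies
\[
y(t+T)\le(1-c)y(t)+C\exp(-cT^{1/(d+1)}).
\]
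To reach time $t$, iterate this $\lfloor t/T\rfloor$ times with $T=t^{(d+1)/(d+2)}$. We find $y(t)\le C\exp(-ct^{1/(d+2)})$. With $\bp(\infty)=\bs(b)$, part i) follows from \eqref{eq:upper} and the coupling in the proof of Lemma \ref{lem:static}(b).

Let $\mu=\mu_c$, and put $U(t)=H(t)/\kappa=\int_0^ta$. By Lemma \ref{lem:static},
\[
c\e^{-U/G_0}\le\mu-S(H)\le C\e^{-U/G_0}.
\]
So \eqref{eq:upper} gives $U'\le C\e^{-U/G_0}$, and $\e^{U(t)/G_0}\le1+Ct$. Fix $t\ge3$ and let $T=(K\log t)^{d+1}$. If $K$ is large, then at all times $s\le t$ the error term in \eqref{eq:lower} is at most half of $\mu-S(H(s))$. Thus $U(s+T)\ge U(s)+c\e^{-U(s)/G_0}$, and $\e^{U/G_0}$ gains at least a constant between $s$ and $s+T$. We conclude that
\[
ct(\log t)^{-d-1}\le\e^{U(t)/G_0}\le Ct.
\]
Together with \eqref{eq:upper} and Lemma \ref{lem:static}(a), this proves ii).
\end{proof}

\section{Overpopulated case: Relaxation to the active equilibrium}\label{sec:over}

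\subsection{The response kernel}

The next lemma takes the place of an explicit solution formula. It says that an injected particle raises the density at time $t$, and that a later injection raises it more.

\begin{lemma}\label{lem:response}
Let $H$ and $H'$ have bounded rates $h$ and $h'$, and put $h_\vartheta=\vartheta h+(1-\vartheta)h'$. Then
\[
D_0[H](t)-D_0[H'](t)=\int_0^t\cR(t,s)(h-h')(s)\dd s,
\]
where $\cR(t,s)\in[0,1]$ is nondecreasing in $s$ and satisfies
\begin{equation}\label{eq:tail}
\cR(t,s)\le C\int_0^1\exp\Big(-\frac\kappa9\int_s^th_\vartheta\wedge1\Big)\dd\vartheta.
\end{equation}
If $h,h'\le\bar h$ and $t\ge1$, then for $t-1\le s<s'\le t$,
\begin{equation}\label{eq:doeblin}
\cR(t,s')-\cR(t,s)\ge c\int_s^{s'}\int_0^r\e^{-(1+\bar h)(r-r')}(h+h')(r')\dd r'\dd r.
\end{equation}
\end{lemma}

\begin{proof}
Consider the run from the empty configuration with rate $h_\vartheta$. Let $\Delta^\vartheta_{x,s}$ be the increase of $J_t(0)$ caused by one extra particle at $x$ at time $s$. By Lemma \ref{lem:comp} it is nonnegative and nonincreasing in $s$. By Lemma \ref{lem:fast}, $\Delta^\vartheta_{x,0}\le G(x,0)$. The same bounds hold in a finite volume. There the injections form a finite Poisson process, and differentiating its density in $\vartheta$ gives
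\[
U_0[H](t)-U_0[H'](t)=\int_0^1\int_0^t\sum_x\Delta^\vartheta_{x,s}\,(h-h')(s)\dd s\dd\vartheta.
\]
This identity passes to $\Z^d$ by dominated convergence. By \eqref{eq:mass} and \eqref{eq:green}, the representation holds with
\[
\cR(t,s)=\kappa\int_0^1\sum_x\big(G(x,0)-\Delta^\vartheta_{x,s}\big)\dd\vartheta,
\]
and Lemma \ref{lem:slow} gives \eqref{eq:tail}.

For \eqref{eq:doeblin} we keep only the term $x=0$. Let $u'$ and $u$ be the runs with an extra particle at the origin at times $s$ and $s'$ respectively, and put $w_r=u_r'(0)-u_r(0)\ge0$. At the origin we have $n_r'\ge n_r+\one_{[s,s')}(r)-w_r$. We claim that
\[
g_r'(0)-g_r(0)\ge\one_{[s,s')}(r)\one_{\{n_r(0)\ge1\}}-2w_r.
\]
If $w_r\ge1$, this follows from $g'\ge n'-1$. If $w_r=0$ and the product of indicators vanishes, it follows from \eqref{eq:mono}. In the remaining case $n'\ge2$, so $g'=n'\ge g+1$. Taking expectations and integrating,
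\[
\Delta^\vartheta_{0,s}-\Delta^\vartheta_{0,s'}=\E w_t/\Lambda\ge\e^{-2\Lambda}\int_s^{s'}\Prob(n_r(0)\ge1)\dd r.
\]
Finally, the origin is filled at rate at least $h_\vartheta$ and emptied at rate at most $1$. Therefore $\Prob(n_r(0)\ge1)\ge\int_0^r\e^{-(1+\bar h)(r-r')}h_\vartheta(r')\dd r'$.
\end{proof}

For $\nu>0$, let $\bpb_\nu$ be the stationary law of Theorem \ref{thm:open} with $h=\kappa\nu$, and let $\varrho(\nu)$ be its density. By \eqref{eq:mass} its activity is $\nu$. So the laws $\bpb_\nu$ are exactly the equilibria of \eqref{eq:main} with positive activity.

\begin{proposition}\label{prop:state}
The function $\varrho$ is continuous and nondecreasing on $(0,\infty)$, and
\begin{align}
\nu+|A|^{-1}\cW_A(\bpb_\nu,\bp^*)&\le C(\varrho(\nu)-\mu_c),&&\nu>0,\label{eq:state1}\\
\varrho(\nu)-\mu_c&\le C\nu(\log(1/\nu))^{d+1},&&0<\nu\le1/2.\label{eq:state2}
\end{align}
In particular, the range of $\varrho$ is $(\mu_c,\infty)$.
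\end{proposition}

\begin{proof}
For $\nu'>\nu$, Lemma \ref{lem:response} with $t\to\infty$ gives $0\le\varrho(\nu')-\varrho(\nu)\le C(\nu'-\nu)/(\nu\wedge1)$. To get \eqref{eq:state1}, apply \eqref{eq:upper} to the constant solution $\bpb_\nu$, let $t\to\infty$, and use Lemma \ref{lem:static}(a).

For \eqref{eq:state2}, let $b,T>0$, and put $t_1=b/(\kappa\nu)$ and $H_b(t)=t\wedge b$. Then $H_b((t-t_1+b)_+)\le\kappa\nu t$. Compare the stationary system with the delayed run that has this smaller driver and ignores all rings before time $t_1-b$. We get $\nu(t_1+T)\ge U_{\bpb_\nu}[H_b](b+T)$. By \eqref{eq:mass} and Proposition \ref{prop:forget},
\[
\varrho(\nu)-\kappa\nu T\le D_{\bpb_\nu}[H_b](b+T)\le D_0[H_b](b+T)+C\e^{-cb}.
\]
Ignoring the rings before time $b$ and using Lemma \ref{lem:relax}, we have
\[
D_0[H_b](b+T)\le S_0(b)+Cb\exp(-cT^{1/(d+1)}).
\]
Since $S_0(b)\le\mu_c$, it remains to take $b=K\log(1/\nu)$ and $T=b^{d+1}$ with $K$ large.
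\end{proof}

\subsection{Quantitative convergence of the auxiliary function}

Our auxiliary function will be $B(t)=H(t)-\kappa\nu t$. The following lemma gives its convergence.

\begin{lemma}\label{lem:volterra}
Let $C_0\ge1\ge c_0>0$, and let $B:[0,\infty)\to\mathbb R$ be $C_0$-Lipschitz. Suppose that for each $t\ge C_0$ there is a random variable $Y_t\in[0,t]$ such that
\begin{gather}
|B(t)-\E B(t-Y_t)|\le C_0\e^{-c_0t},\label{eq:volterra}\\
\Prob(Y_t>r)\le C_0\e^{-c_0r}\quad(r\ge0),\qquad\Prob(Y_t\in\mathrm dr)\ge c_0\one_{[0,1]}(r)\dd r.\label{eq:kernel}
\end{gather}
Then $|B(t)-B(s)|\le C\e^{-\alpha s}$ for all $t\ge s\ge0$, where $C,\alpha>0$ depend only on $C_0$ and $c_0$.
\end{lemma}

\begin{proof}
We double the variables. Put $\Gamma=16(C_0+1)/c_0^2$ and $\delta=c_0/8$. For a small $\alpha\le c_0/2$, let
\[
\chi(r)=\exp(\Gamma\e^{-c_0r}-\Gamma),\qquad\Omega(s,t)=\e^{-\alpha(s\wedge t)}\big(1-\delta\chi(|t-s|)\big).
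\]
The function $\chi$ decreases and takes values in $[\e^{-\Gamma},1]$. Fix $T$, and let $\Theta$ be the maximum of $|B(t)-B(s)|/\Omega(s,t)$ on $[0,T]^2$. Suppose that it is attained at $s\le t$, and put $r=t-s$. We bound $\Theta$ independently of $T$. This is immediate if $t\le C_0+1$, so assume $t>C_0+1$. By \eqref{eq:kernel}, each of the variables $Y$ satisfies
\begin{equation}\label{eq:overshoot}
\E\big[\e^{\alpha(Y-r')_+}-1\big]\le\frac{2\alpha C_0}{c_0}\e^{-c_0r'},\qquad r'\ge0.
\end{equation}

Suppose first that $r\ge1/2$. We have $\Prob(\frac14\le Y_t\le\frac12)\ge c_0/4$ and $\chi(r-\frac14)\ge\chi(r)(1+\frac14\Gamma c_0\e^{-c_0r})$. Hence
\[
\E[\chi(r-Y_t);Y_t\le r]\ge\chi(r)\Big(1-C_0\e^{-c_0r}+\frac{\Gamma c_0^2}{16}\e^{-c_0r}\Big)\ge\chi(r)+\e^{-\Gamma-c_0r}.
\]
By \eqref{eq:overshoot}, if $\alpha$ is small enough,
\begin{align*}
\e^{\alpha s}\E\Omega(s,t-Y_t)&\le1-\delta\E[\chi(r-Y_t);Y_t\le r]+\E\big[\e^{\alpha(Y_t-r)_+}-1\big]\\
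&\le\e^{\alpha s}\Omega(s,t)-\tfrac12\delta\e^{-\Gamma-c_0r}.
\end{align*}
On the other hand, \eqref{eq:volterra} gives $\Theta\Omega(s,t)\le\Theta\E\Omega(s,t-Y_t)+C_0\e^{-c_0t}$. Therefore $\Theta\le2C_0\e^\Gamma/\delta$.

Suppose now that $r<1/2$. The laws of $s-Y_s$ and $t-Y_t$ both dominate $c_0$ times Lebesgue measure on $[s-\frac12,s]$. So we can couple them to be equal with probability at least $c_0/2$. Their minimum is at least $s-(Y_s\vee Y_t)$. Using \eqref{eq:volterra} at both times and \eqref{eq:overshoot} with $r'=0$, we get
\[
\Theta(1-\delta)\le\e^{\alpha s}|B(t)-B(s)|\le\Theta\Big(1-\frac{c_0}2+\frac{4\alpha C_0}{c_0}\Big)+2C_0.
\]
For small $\alpha$ this gives $\Theta\le16C_0/c_0$.
\end{proof}

\subsection{Strong convergence of the nonlinear system}

We prove a statement that is uniform in the initial law, as this is needed for the particle system.

\begin{proposition}\label{prop:super}
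Let $I\subset(\mu_c,\infty)$ be compact. There are $H_0,T_0,C,c>0$ with the following properties. Let $\bp(t)$ be any solution of density $\mu\in I$, with driver $H$, and let $\nu$ be any root of $\varrho(\nu)=\mu$. If $\bp^0$ is awake, then $H(T_0)\ge H_0$. If $H(t_0)\ge H_0$, then for $t\ge s\ge t_0$,
\begin{gather}
H(t)-H(s)\ge c(t-s)-C,\label{eq:growth}\\
\cW_A(\bp(t),\bpb_\nu)\le C|A|\e^{-c(t-t_0)}.\label{eq:conv}
\end{gather}
\end{proposition}

\begin{proof}
Constants may depend on $I$. Recall that $h=\kappa a\le C$, so that $h\wedge1\ge ch$. Choose $\nu_1,\delta>0$ with $\varrho(\nu_1)+2\delta\le\min I$, and put $H_1(t)=\kappa\nu_1t$. Proposition \ref{prop:forget} gives $\mu\le D_0[H](t)+C\e^{-cH(t)}$ and $D_0[H_1]\le\varrho(\nu_1)$. Two applications of Lemma \ref{lem:response} give
\[
D_0[H](t)\le D_0[H+H_1](t)\le\varrho(\nu_1)+C\int_0^t\e^{-c(t-s)}h(s)\dd s.
\]
Choose $H_0$ so that $C\e^{-cH_0}\le\delta$. Whenever $H(t)\ge H_0$, the last integral is at least a positive constant. As $h$ is bounded, there is then a constant $T_1$ with $H(t)-H((t-T_1)_+)\ge c$. This proves \eqref{eq:growth}.

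If $\bp^0$ is awake, then $\mu-S\ge\mu-\mu_c\ge2\delta$. By \eqref{eq:lower} with a large fixed $T$, we have $H(t+T)\ge H(t)+\delta$ as long as $H(t)\le H_0$. This gives $T_0$.

To prove \eqref{eq:conv}, restart the solution at time $t_0$, so that \eqref{eq:growth} holds for all $t\ge s\ge0$. Note that $\nu_1\le\nu\le\mu$, and put $\overline H(t)=\kappa\nu t$ and $B=H-\overline H$. By Proposition \ref{prop:forget}, both $D_0[H](t)$ and $D_0[\overline H](t)$ are within $C\e^{-ct}$ of $\mu$. So Lemma \ref{lem:response} yields
\[
\Big|\int_0^t\cR(t,s)B'(s)\dd s\Big|\le C\e^{-ct}.
\]
Since $\cR(t,\cdot)$ is nondecreasing with values in $[0,1]$, there is a random variable $Y_t\in[0,t]$ with $\Prob(Y_t>r)=\cR(t,t-r)$ for almost every $r\in[0,t]$. The integral above equals $B(t)-\E B(t-Y_t)$, which gives \eqref{eq:volterra}. The bounds \eqref{eq:kernel} follow from \eqref{eq:tail}, \eqref{eq:doeblin} and \eqref{eq:growth}. By Lemma \ref{lem:volterra}, $|B(t)-B(s)|\le C\e^{-\alpha s}$ for $t\ge s$.

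Let $T\le t$. Apply Proposition \ref{prop:forget} on $[t-T,t]$. The laws $\bp(t)$ and $\bpb_\nu$ are within $C|A|\e^{-cT}$ of the laws at time $T$ obtained from the empty configuration with the drivers $H(t-T+\cdot)-H(t-T)$ and $\overline H$. These drivers differ by at most $C\e^{-\alpha(t-T)}$. By \eqref{eq:stab},
\[
\cW_A(\bp(t),\bpb_\nu)\le C|A|\big(\e^{-cT}+\e^{CT-\alpha(t-T)}\big).
\]
Taking $T$ to be a small multiple of $t$ proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} iii) and iv)]
By Proposition \ref{prop:state}, the equation $\varrho(\nu)=\mu$ has a root. Put $\bpb=\bpb_\nu$. By Proposition \ref{prop:super}, every solution that starts awake, or has $\int_0^\infty a=\infty$, converges exponentially fast to $\bpb$. This applies to any equilibrium of density $\mu$ with positive activity, which must therefore equal $\bpb$. Part iv) follows from Lemma \ref{lem:static}(b), \eqref{eq:state1} and \eqref{eq:state2}.
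\end{proof}

\section{Conclusion}\label{sec:end}

The three regimes found in \cite{CY} for the mean-field dispersion process do not depend on its solvability. They persist at every sleep rate and in every dimension, as soon as a positive fraction of the jumps is long. The threshold and the critical state are those of the driven-dissipative system.

The main problem left open is $\kappa=0$. Our argument uses that a surplus particle makes finitely many jumps on average, and this fails there. A first step would be to show that $\bpb_\nu$ converges as $\kappa\to0$ with $\nu$ fixed. We also expect that the logarithms in Theorem \ref{thm:main} ii) and iv) can be removed, and that the convergence in i) is exponential for Poisson initial data. Finally, the synchronous dispersion process of \cite{CMRRS} does not satisfy Lemma \ref{lem:comp}, and it would need a different approach.

\appendix

\section{Long-time behavior of the particle system}\label{app}

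Let $K_t$ be the number of long jumps up to time $t$. Given a configuration $\eta$ on the torus, extend it periodically and shift it uniformly at random. Let $\bp^\eta(t)$ be the solution of \eqref{eq:main} from this law, and let $H^\eta$ be its driver.

\begin{lemma}\label{lem:chaos}
Fix $T,\varepsilon,m>0$ and a bounded local function $f$. There is $c>0$ such that for all large $N$ and every initial configuration $\eta$ with $M\le mN$ particles, awake or not, with probability at least $1-\e^{-cN}$,
\[
\sup_{t\le T}\bigg(\Big|\frac{K_t}N-H^\eta(t)\Big|+\Big|\frac1N\sum_xf(\tau_x\eta_t)-\int f\dd\bp^\eta(t)\Big|\bigg)\le\varepsilon.
\]
\end{lemma}

\begin{proof}
Constants may depend on $T,m,f$. Let $x_1,x_2,\dots$ be independent uniform sites. The particle system is the run $u$ on the torus with source $\sigma_t=|\eta|+\sum_{k\le K_t}\delta_{x_k}$, where $K_t$ counts the used ``jump out'' instructions. Let $\Pi_t$ be an independent Poisson process with mean $NH^\eta(t)$. Let $\bar u$ be the run with the same stacks and clocks and with source $\bar\sigma_t=|\eta|+\sum_{k\le\Pi_t}\delta_{x_k}$. This is the open system on the torus, and it has $\overline M_t=M+\Pi_t-\overline K_t$ particles.

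We first show that the open system is concentrated. Let $F$ be either $\sum_xf\circ\tau_x$ or the number of particles. Start two open systems from configurations that differ by one transition, with the same injections, clocks and remaining stacks. By \eqref{eq:lip} and \eqref{eq:gronwall}, summed over the sites, their mean values of $F$ differ by at most $C$ up to time $T$. (A difference in $\omega_x(0)$ at two sites adds only a constant to the sum.) So the martingale $s\mapsto\E[F(\bar\eta_t)\mid\bar\eta_s]$ has jumps bounded by $C$. Transitions occur at total rate at most $CN$, except on the exponentially unlikely event that $\Pi_T$ exceeds $(2mT+1)N$. By the exponential inequality for martingales with bounded jumps, for every $\delta>0$,
\[
\Prob\big(|F(\bar\eta_t)-\E F(\bar\eta_t)|>\delta N\big)\le C\e^{-c_\delta N}.
\]
The bound on the rate also controls the change of $F$ between the points of a fine time grid, so the estimate holds for all $t\le T$ at once. By locality, $\E F(\bar\eta_t)/N$ is within $o(1)$ of $\int f\dd\bp^\eta(t)$, respectively of $M/N$, uniformly in $\eta$ and $t\le T$.

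Now put $Z_t=\sum_x|u_t-\bar u_t|(x)$. Then
\[
\sum_x|\sigma_t-\bar\sigma_t|(x)=|K_t-\Pi_t|\le Z_t+|\overline M_t-M|.
\]
As long as $|\overline M_t-M|\le2\delta N$, \eqref{eq:lip} shows that $Z$ increases by one at rate at most $C(Z+\delta N)$. So $Z+\lceil\delta N\rceil$ is dominated by a Yule process of rate $C$ with $\lceil\delta N\rceil$ ancestors. At time $T$ this process is a sum of independent geometric variables. Hence $\sup_{t\le T}Z_t\le C\delta N$ outside an event of exponentially small probability. The lemma follows from \eqref{eq:lip} and the concentration of $\Pi$, on taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}]
ii) We may assume $\varepsilon\le1$. By Proposition \ref{prop:super}, there is $T\ge T_0$ with the following property. Every solution with density in $I$ and $H(T)\ge H_0$ satisfies
\[
H(2T)-H(T)\ge H_0+3,\qquad\sup_{t\ge2T}\Big|\int f\dd\bp(t)-\int f\dd\bpb\Big|\le\varepsilon/2.
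\]
Apply Lemma \ref{lem:chaos} with horizon $3T$ and accuracy $\varepsilon/2$ from each time $kT$, $0\le k\le\e^{cN}$. For small $c$, all these estimates hold together with probability at least $1-\e^{-cN}$. Work on this event, and let $H^{(k)}=H^{\eta_{kT}}$.

We have $H^{(0)}(T)\ge H_0$, because $\eta_0$ is awake. If $H^{(k)}(T)\ge H_0$, the $k$-th estimate gives $K_{(k+2)T}-K_{(k+1)T}\ge(H_0+1)N$. The next estimate then gives $H^{(k+1)}(T)\ge H_0$. By induction, the spatial average of $f$ is within $\varepsilon$ of $\int f\dd\bpb$ on each interval $[(k+2)T,(k+3)T]$. This proves the bound, with $2T$ in place of $T$. The last assertion follows by taking $f=\one_{\{g(0)\ge1\}}$.

i) By Lemma \ref{lem:static}(a), there are $b,\delta>0$ such that $S_\bp(b)\ge\mu+3\delta$ for every $\bp$ of density $\mu\in I$. Let $\bar u$ be as in the proof of Lemma \ref{lem:chaos}, but with the driver $b(t\wedge1)$. Fix $T$. On $\Z^d$ the density at time $1+T$ is at least $S_\bp(b)$. So locality and concentration give $\overline M_{1+T}\ge M+2\delta N$ with probability $1-o(1)$. For large $N$ the proof of Lemma \ref{lem:relax} applies on the torus, to the uniformly shifted initial configuration. It gives
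\[
\E(\overline M_{1+T}-\overline M_\infty)\le CN\exp(-cT^{1/(d+1)}).
\]
Use Markov's inequality, and let $N\to\infty$ and then $T\to\infty$. With probability tending to $1$ we have $\overline M_\infty\ge M$, that is, $\overline K_\infty\le\Pi_1$.

On this event, $u_t\le\bar u_\infty$ implies $K_t\le\Pi_1$, and hence $\sigma_t\le\bar\sigma_\infty$. By \eqref{eq:mono}, $u$ can therefore never pass $\bar u_\infty$. Thus $K_\infty\le\Pi_1\le2bN$ with probability tending to $1$. Each jump is long with probability $\kappa$, independently of the past. So, with probability tending to $1$, the total number of jumps is at most $3bN/\kappa$.
\end{proof}

\end{document}
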